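\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\numberwithin{equation}{section}

\begin{document}
\title{A phase transition for overload cascades on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Motter--Lai model, traffic follows shortest paths and a vertex fails once its load exceeds its initial load by a fixed factor. We study this model on the configuration model with degree distribution $D\ge3$ and find a phase transition at the Kesten--Stigum condition. If $\E[D^2\log D]<\infty$, every attack on $o(n)$ vertices overloads only $o(n)$ others. If this moment is infinite and $\E D<\infty$, removing $o(n)$ hubs makes almost every vertex fail at once, however large the tolerance. For power-law exponents in $(2,3)$, removing $n^{1-c}$ hubs already disconnects most of the network. We also show that a single vertex can trigger a collapse when the mean degree is infinite, whereas removing a typical vertex of a random regular graph causes no failure. The main tool is an entropy argument that identifies the flow of geodesics after an adversarial deletion.
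\end{abstract}
\maketitle

\section{Introduction}

Many networks exist in order to carry traffic, and each of their nodes can handle only a limited amount of it. When some nodes are lost, their traffic is diverted through others, which may fail in turn. The damage can therefore be much larger than the loss of connectivity measured by percolation \cite{AJB,BR}.

The standard model for this effect is due to Motter and Lai \cite{ML}. Every pair of vertices exchanges one unit of traffic along shortest paths, the capacity of a vertex is $1+\alpha$ times its initial load, and overloaded vertices are removed in rounds. Motter and Lai asked under which conditions a global cascade can take place. Their simulations, in which one vertex is removed, suggested that heterogeneous networks are fragile under attacks on hubs, while random regular graphs are not.

The subsequent work is numerical or heuristic; see \cite{DGM} for a survey. Critical tolerances for scale-free networks were estimated in \cite{ZPL,LGKK}, and Motter \cite{Mot} proposed to contain a cascade by deliberately removing further vertices. Kornbluth et al.\ \cite{Kor} treat attacks of linear size on homogeneous graphs, using a branching approximation for the loads related to that of \cite{ET}. Rigorous results exist for other redistribution rules, for example in \cite{JSV}. Closest to our setting, Eckhoff and M\"orters \cite{EM} prove that removing a small proportion of hubs from an ultra-small preferential attachment network makes distances logarithmic. We are not aware of an earlier limit theorem for the Motter--Lai model on random graphs. One difficulty is that the load is not a local quantity. Another is that the set of failed vertices depends on the whole graph, so the remaining graph is no longer a standard random graph.

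In this paper we determine exactly when a microscopic attack can overload a macroscopic part of a configuration model with finite mean degree and minimum degree at least three. The criterion is $\E[D^2\log D]=\infty$, and it does not involve $\alpha$. In particular, all networks with infinite degree variance are fragile in this sense, and so are some with finite variance. For power-law exponents in $(2,3)$ we show that a polynomially small attack leaves only small components, and that no defence by further removals can prevent this. Finally, we confirm the single-vertex picture of Motter and Lai at its two extremes, namely for regular graphs and for infinite mean degree. Remark~\ref{rem:open} states what remains open.

\medskip
\noindent\textbf{Notation.} Limits are taken as $n\to\infty$, and whp means with probability tending to one. The symbols $\oP$ and $\OP$ refer to convergence and boundedness in probability. Positive constants $c,C$ may change from line to line. We write $B_r(v)$ for the ball of radius $r$ around $v$, and $\vol(A)$ for the sum of the degrees in $A$. Throughout, $o$ is a uniformly chosen vertex, independent of everything else.

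\section{Definitions and main results}

Let $D$ be an integer-valued random variable with $D\ge3$, and let $d_1,\dots,d_n$ be independent copies of $D$, with $d_n$ increased by one if their sum is odd. The \emph{configuration model} $G=G_n$ is obtained by giving $d_v$ half-edges to the vertex $v$ and pairing all half-edges uniformly at random. A \emph{path} is a sequence of distinct, consecutively adjacent vertices, so loops and parallel edges do not affect routing. A \emph{geodesic} is a shortest path.

\begin{definition}[Motter--Lai cascade]
The \emph{load} of a vertex $v$ in an induced subgraph $H$ of $G$ is its betweenness
\[
L_H(v)=\sum_{(s,t)}\frac{\sigma^H_{st}(v)}{\sigma^H_{st}}.
\]
The sum is over ordered pairs of distinct vertices, both different from $v$, that are connected in $H$. Here $\sigma^H_{st}$ counts the geodesics of $H$ from $s$ to $t$, and $\sigma^H_{st}(v)$ counts those through $v$. Given a \emph{tolerance} $\alpha>0$, we call $v$ \emph{overloaded} in $H$ if $L_H(v)>(1+\alpha)L_G(v)$. The cascade started by an \emph{attack} $X_0\subseteq\{1,\dots,n\}$ is
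\[
X_{r+1}=X_r\cup\{v\notin X_r: v\text{ is overloaded in }G-X_r\},\qquad r\ge0.
\]
\end{definition}

Our main result is the following dichotomy.

\begin{theorem}[Phase transition]\label{thm:main}
Suppose that $\E D<\infty$, and fix $\alpha>0$.
\begin{itemize}
\item[(i)] \emph{Stable phase.} Let $\E[D^2\log D]<\infty$. If $X_0$ is any attack with $|X_0|=\oP(n)$, chosen with full knowledge of $G$, then $|X_r|=\oP(n)$ for every fixed $r$.
\item[(ii)] \emph{Fragile phase.} Let $\E[D^2\log D]=\infty$. There is a sequence $K_n\to\infty$ such that the attack $X_0=\{v:d_v>K_n\}$ satisfies
\[
|X_0|=\oP(n)\qquad\text{and}\qquad |X_1|=n-\oP(n).
\]
\end{itemize}
\end{theorem}

For a power law with exponent $\tau>2$, the fragile phase is $\tau\le3$. When $\tau<3$ a much smaller attack suffices.

\begin{theorem}[Polynomially small attacks]\label{thm:poly}
Suppose that $ck^{1-\tau}\le\PP(D\ge k)\le Ck^{1-\tau}$ for all $k\ge1$, where $\tau\in(2,3)$. There is a constant $C_*$ such that, for all fixed $\alpha>0$ and $\beta\in(0,1/4)$, the following holds whp. If $X\supseteq\{v:d_v>n^\beta\}$ and no vertex is overloaded in $G-X$, then every component of $G-X$ has at most
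\[
C_*\,n\sqrt{(1+\alpha)\beta\log(1/\beta)}
\]
vertices.
\end{theorem}

Thus, for any $\alpha,\eps>0$ and small enough $\beta$, an attack on $\OP(n^{1-\beta(\tau-1)})$ hubs ends with all components smaller than $\eps n$. This holds for every order of failures and whichever further vertices a defender removes.

Our last result concerns attacks on one vertex.

\begin{theorem}[Removal of a single vertex]\label{thm:single}\leavevmode
\begin{itemize}
\item[(i)] \emph{Regular graphs.} Let $G$ be a uniform simple $d$-regular graph with $d\ge3$ fixed, and let $X_0=\{o\}$. For every $\alpha>0$, whp $X_r=X_0$ for all $r$.
\item[(ii)] \emph{Infinite mean.} Let $\PP(D\ge k)$ be regularly varying with index $1-\tau$, where $\tau\in(1,2)$, and let $X_0$ consist of a vertex of maximal degree. For every $\eps>0$ there is $\alpha_0>0$ such that, for all $\alpha\le\alpha_0$,
\[
\liminf_{n\to\infty}\PP(\text{all components of }G-X_1\text{ have at most }\eps n\text{ vertices})\ge1-\eps.
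\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:open}
Theorem~\ref{thm:main}(i) excludes a jump from microscopic to macroscopic damage at any stage of a cascade. It does not exclude slow accumulation over an unbounded number of rounds, which we rule out only in Theorem~\ref{thm:single}(i). We also do not decide whether one hub can trigger a collapse when $2<\tau\le3$.
\end{remark}

\section{Overview of the proofs}

Let $\mu=\E D$ and $\nu=\E[D(D-1)]/\mu$. When $\nu<\infty$, typical geodesics have length about $\log_\nu n$. In Section~\ref{sec:dist} we show that this remains true after an arbitrary deletion of $o(n)$ vertices.

There are $n^{2+o(1)}$ paths of this length, and a geodesic between uniform endpoints has entropy at least $(2-o(1))\log n$. Its entropy is therefore nearly maximal. In Section~\ref{sec:load} we deduce that its steps follow the non-backtracking walk weighted by the martingale limits $W$ of the local branching process. Reversibility and expansion then determine the load of a typical vertex up to one global factor. In the stable phase this factor takes its largest possible value in $G$, so a deletion cannot increase it. Entropy of non-backtracking walks was used in a related way by Alon, Hoory and Linial \cite{AHL}.

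In the fragile phase either $W=0$ or distances are $o(\log n)$. In both cases a typical vertex has capacity $o(n\log n)$. Once the hubs are removed it must carry a load of order $n\log n$. This is carried out in Section~\ref{sec:main}, where a second entropy inequality gives Theorem~\ref{thm:poly}. Section~\ref{sec:single} proves Theorem~\ref{thm:single}. For infinite mean we condition on the Poisson limit of the largest degrees, given which the loads of the hubs are concentrated.

\section{Paths and distances}\label{sec:dist}

In Sections~\ref{sec:dist}--\ref{sec:main} we assume $\mu<\infty$. We condition on the degrees and use the strong law of large numbers for them without further mention. In particular, any set of $o(n)$ vertices has volume $o(n)$, and so does its neighbourhood of any fixed radius. Put
\[
S=\sum_vd_v,\qquad \nu_n=\frac1S\sum_vd_v(d_v-1)\ge2,\qquad \ell=\frac{\log n}{\log\nu_n}.
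\]
We use four standard facts.

\smallskip
\noindent\textbf{(F1)} The graph $G$ converges locally in probability to the tree whose root has $D$ children, and whose other vertices independently have $k-1$ children with probability $k\PP(D=k)/\mu$ \cite[Chapter 4]{Hof}. Let $Z_j$ be the size of generation $j$ below a non-root vertex. If $\nu<\infty$, then $\nu^{-j}Z_j\to W$ almost surely. By the Kesten--Stigum theorem \cite{KS}, $W>0$ almost surely and $\E W=1$ if $\E[D^2\log D]<\infty$, while $W=0$ otherwise.

\smallskip
\noindent\textbf{(F2)} There is $\kappa>0$ such that whp every vertex set $A$ sends at least $\kappa\min(\vol A,\vol A^c)$ edges to $A^c$ \cite{GMS}. In particular, whp $G$ is connected with diameter $O(\log n)$.

\smallskip
\noindent\textbf{(F3)} For $k\le\log^2n$, distinct vertices $v_0,\dots,v_k$ form a path with probability at most
\begin{equation}\label{eq:path}
2S^{-k}d_{v_0}d_{v_k}\prod_{0<i<k}d_{v_i}(d_{v_i}-1).
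\end{equation}
Hence the expected number of paths of length $k$ is at most $2S\nu_n^{k-1}$. The bound \eqref{eq:path} follows by counting choices of half-edges. It remains valid for paths of unexposed edges after $O(\log^2n)$ edges have been exposed.

\smallskip
\noindent\textbf{(F4)} For all $K,\eta>0$ there is $\theta>0$ such that whp every set of $a\le\theta n$ vertices of degree at most $K$ spans at most $(1+\eta)a$ edges. Indeed, the expected number of exceptions of size $a$ is at most $(C(a/n)^\eta)^a$.

\smallskip
The next lemma is a version of the usual neighbourhood exploration; compare \cite{HHM,BHH}. We state it for general degrees because we also apply it to truncations of $G$.

\begin{lemma}\label{lem:grow}
Consider configuration models with $S=\Theta(n)$, $\liminf\nu_n>1$ and
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\frac1n\sum_vd_v^2\log d_v\,\ind\{d_v>A\}=0.
\]
Suppose that $O(1)$ vertices have been visited, and fix at most four disjoint sets of $N$ free half-edges at these vertices. Let $N\nu_n^h\le n^{2/3}$. With probability tending to one as $n\to\infty$ and then $N\to\infty$, the sets can be grown into vertex-disjoint forests, each with at least $N\nu_n^j/2$ half-edges in generation $j$ for all $j\le h$. The half-edges of generation $h$ remain free.
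\end{lemma}

\begin{proof}
Suppose each forest has $M\le n^{2/3}$ half-edges in the current generation. Pair them one at a time. If the partner belongs to an unvisited vertex of degree at most $M^{1/8}$, add the other half-edges of that vertex to the next generation. The conditional mean gain of a pairing is at least
\[
\nu_n-t_n(M^{1/8})-CM^{-1/4},\qquad t_n(u):=\frac1S\sum_vd_v^2\ind\{d_v>u\}.
\]
The expected number of pairings that hit a half-edge of the current or next generation is $O(M^{17/8}/n)=O(M^{5/8})$. By the inequalities of Markov and Azuma, with probability $1-O(M^{-1/8})$ each next generation has at least
\[
\lfloor M(\nu_n-t_n(M^{1/8})-CM^{-1/4})\rfloor
\]
half-edges. We retain exactly this number. The resulting sizes $M_j$ grow geometrically, so the sums of $M_j^{-1/8}$ and of $t_n(M_j^{1/8})$ are small for large $N$. For the second sum this is the moment hypothesis.
\end{proof}

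Two disjoint sets of $M\sqrt n$ free half-edges are joined by an edge with probability at least $1-e^{-cM^2}$. Growing two branches from each of two uniform vertices, we obtain the following when $\E[D^2\log D]<\infty$:
\begin{equation}\label{eq:tight}
\text{two uniform vertices are joined by two internally disjoint paths of length at most }\ell+\OP(1).
\end{equation}

We next allow adversarial deletions. The proof combines regular subtrees of branching processes, as in \cite{Pem}, with a pruning step in the spirit of the islands of \cite{Vir}.

\begin{lemma}\label{lem:robust}
Let $\nu<\infty$ and $H=G-X$, where $X$ is any random set with $|X|=\oP(n)$. Then $\dist_H(s,t)/\ell\to1$ in probability for independent uniform vertices $s,t$.
\end{lemma}

\begin{proof}
The lower bound follows from (F3). For the upper bound fix $1<\lambda<\lambda'<\nu$.

\emph{Good edges.} Choose $K$ so that the branching process restricted to vertices of degree at most $K$ has mean larger than $\lambda'$. There is $p>0$ such that, for all large $r$, its generation $r$ has size at least $(\lambda')^r$ with probability at least $p$. Put $N=2\lceil\lambda^r\rceil$, and take $r$ so large that $N\ge12$ and
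\[
\PP\big(\mathrm{Bin}(\lceil(\lambda')^r\rceil,p/2)\ge N\big)\ge1/2.
\]
Call a directed edge $0$-good if its head has degree at most $K$. Call it $(k+1)$-good if it is $0$-good and can be continued forwards by a tree of depth $r$, on vertices of degree at most $K$, with $N$ final edges that are all $k$-good. In the limit tree, the probability of being $k$-good decreases in $k$, and by induction it is at least $p/2$.

Let $Y$ consist of the vertices of degree at most $K$ that lie in $X$ or are the head of an edge that is $k$-good but not $(k+1)$-good. By (F1), taking $k$ large makes $|Y|/n$ smaller than any given constant, whp.

\emph{Pruning.} Let $\eta=1/(32rN)$, take $\theta$ from (F4), and consider only vertices of degree at most $K$. Start with $\bar Y=Y$. As long as some connected set $A$ outside $\bar Y$ with $|A|\le\theta n/2$ sends at least $1+2\eta|A|$ edges to $\bar Y$, add $A$ to $\bar Y$. After $a$ vertices have been added, $\bar Y$ spans at least $(1+2\eta)a$ edges. For large $k$, (F4) therefore shows inductively that
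\[
|\bar Y|\le3|Y|/\eta\le\theta n/2.
\]
Again for large $k$, at least $cn$ edges are $(k+1)$-good with a continuation tree that avoids $\bar Y$.

\emph{Growth.} Start from one of these trees. Suppose we have a tree $T$ outside $\bar Y$ with a set $F$ of $k$-good final edges, where $|F|\ge12$ and $|T|\le rN|F|$. The edges of $F$ are $(k+1)$-good. Attach their continuation trees edge by edge. If an edge leads to $\bar Y$ or to a vertex already present, reject it and discard its descendants. The new tree $T'$ has at most $2rN|F|$ vertices.

Suppose that $2rN|F|\le\theta n/2$. At most $1+2\eta|T'|$ rejected edges lead to $\bar Y$. By (F4), at most $2(1+\eta|T'|)$ rejections lead into $T'$. In total there are at most $3+4\eta|T'|\le|F|/2$ rejections, and each costs at most $N$ final edges. We can therefore retain $N|F|/2\ge\lambda^r|F|$ final edges and repeat the step.

It follows that $cn$ vertices each reach $c'n$ vertices within distance $\log_\lambda n+O(1)$ in $H$. By (F2) and $\vol X=\oP(n)$, every set of linear size in $H$ lies within bounded $H$-distance of all but $\eps n$ vertices. Apply this at both ends, and then let $\eps\downarrow0$ and $\lambda\uparrow\nu$.
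\end{proof}

\section{Entropy and the asymptotics of the load}\label{sec:load}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:load}
Let $\nu<\infty$.
\begin{itemize}
\item[(i)] If $\E[D^2\log D]=\infty$, then $L_G(o)=\oP(n\ell)$.
\item[(ii)] If $\E[D^2\log D]<\infty$ and $W_1,W_2,\dots$ are independent copies of $W$, independent of $D$, then
\[
\frac{L_G(o)}{n\ell}\ \xrightarrow{\ d\ }\ \Phi_\infty:=\frac1{\mu\nu}\sum_{1\le i\ne j\le D}W_iW_j.
\]
Moreover, $L_{G-X}(o)\le(1+\oP(1))L_G(o)$ for every random set $X$ with $|X|=\oP(n)$.
\end{itemize}
\end{proposition}

Fix such a set $X$, possibly empty, and let $H=G-X$. By Lemma~\ref{lem:robust} there is $\delta_n\to0$ such that whp the set
\[
\mathcal P=\{(s,t):|\dist_H(s,t)-\ell|\le\delta_n\ell\}
\]
has at least $(1-\delta_n)n^2$ elements. Given $G$ and $X$, let $\gamma$ be a uniform $H$-geodesic of a uniform pair in $\mathcal P$, and write $\mathbf P$ for its law.

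A \emph{turn} at $v$ is a path of two directed edges $(e,f)$ with middle vertex $v$. The reversal of $e$ is denoted by $\bar e$. Define
\[
x(e)=\frac n\ell\,\mathbf P(\gamma\text{ uses }e),\qquad x(e,f)=\frac n\ell\,\mathbf P(\gamma\text{ uses the turn }(e,f)).
\]
Then
\begin{equation}\label{eq:sym}
x(e)=x(\bar e),\qquad x(e,f)=x(\bar f,\bar e),\qquad \sum_ex(e)=(1+o(1))n.
\end{equation}
Some set of $(1-\delta_n)n$ vertices has $H$-diameter at most $3\ell$, and every geodesic meets this set at most $3\ell+1$ times. The pairs outside $\mathcal P$ thus put a total load $o(n^2\ell)$ on it. Consequently,
\begin{equation}\label{eq:flow}
\frac{L_H(o)}{n\ell}=\sum_{(e,f)\text{ at }o}x(e,f)+\oP(1).
\end{equation}

Let $Z_j(e)$ be the number of paths in $G$ with $j+1$ edges and first edge $e$. Put $w(e)=\nu^{-R_n}Z_{R_n}(e)$, where $R_n\to\infty$ so slowly that (F1) applies up to radius $R_n+2$. For the edges at $o$, the values $w(e)$ then approximate the corresponding martingale limits.

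\begin{lemma}\label{lem:entropy}
If $\E[D^2\log D]=\infty$, then $x(e)=\oP(1)$ for all edges $e$ at $o$. If $\E[D^2\log D]<\infty$, then for all turns $(e,f)$ at $o$,
\begin{equation}\label{eq:kernel}
x(e,f)=x(e)\frac{w(f)}{\nu w(e)}+\oP(1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $\lambda=\nu e^\eps$ and $J=\lfloor\log^2n\rfloor$. Put
\[
\phi(e)=\sum_{j<J}\lambda^{-j}Z_j(e),\qquad \phi_R(e)=\sum_{j\le R}\lambda^{-j}Z_j(e).
\]
By (F3),
\begin{equation}\label{eq:tail}
\E\sum_e\phi(e)=O(n),\qquad \E\sum_e(\phi(e)-\phi_R(e))\le2S\sum_{j>R}(\nu_n/\lambda)^j.
\end{equation}
Let $Q$ be the probability measure on paths $\pi$ of $G$ with $1\le|\pi|\le J$ edges given by
\[
Q(\pi)=\lambda^{1-|\pi|}\Big/\sum_e\phi(e).
\]
The entropy of $\gamma$ is at least $\log|\mathcal P|=2\log n-o(1)$. Its relative entropy with respect to $Q$ therefore satisfies
\begin{equation}\label{eq:KL}
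\KL(\mathbf P\,\|\,Q)\le(1+\delta_n)\ell\log\lambda+\log\sum_e\phi(e)-\log|\mathcal P|\le(\eps+\oP(1))\ell.
\end{equation}

We now reveal the path one edge at a time. Let $\psi(\pi)$ be the sum of $\lambda^{|\pi|-|\pi'|}$ over all paths $\pi'$ with $|\pi'|\le J$ that begin with $\pi$. Under $Q$, the step after $\pi$ has law
\[
q_\pi(\text{stop})=\frac1{\psi(\pi)},\qquad q_\pi(f)=\frac{\psi(\pi f)}{\lambda\psi(\pi)}.
\]
Let $p_\pi$ be the corresponding law under $\mathbf P$, and let $a_\pi=\mathbf P(\gamma\text{ begins with }\pi)$. By the chain rule and \eqref{eq:KL},
\begin{equation}\label{eq:chain}
\sum_\pi a_\pi\KL(p_\pi\|q_\pi)\le(\eps+\oP(1))\ell.
\end{equation}
Note also that $\sum_\pi a_\pi=(1+o(1))\ell$ and $\sum_\pi a_\pi p_\pi(\text{stop})=1$. If $\pi$ ends with $e$, then $\psi(\pi)\le\phi(e)$. Finally, Abel summation on the limit tree gives
\begin{equation}\label{eq:abel}
\eps\sum_{j\ge0}\lambda^{-j}Z_j\longrightarrow W\quad\text{almost surely as }\eps\downarrow0.
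\end{equation}

Suppose first that $W=0$. The Hellinger bound $\KL(p\|q)\ge\sum(\sqrt p-\sqrt q)^2$ implies
\[
q_\pi(\text{stop})\le2p_\pi(\text{stop})+2\KL(p_\pi\|q_\pi).
\]
Summing with the weights $a_\pi$, we find that whp
\[
\sum_e\frac{x(e)}{\eps\phi(e)}\le3n.
\]
Hence at most $3n\zeta/\eta$ edges have both $x(e)>\eta$ and $\eps\phi(e)\le\zeta$. By (F1), \eqref{eq:tail} and \eqref{eq:abel}, the proportion of edges with $\eps\phi(e)>\zeta$ tends to zero as $n\to\infty$ and then $\eps\downarrow0$. Letting $\zeta\downarrow0$ proves the first claim.

Now suppose that $W>0$. By \eqref{eq:chain} and the inequalities of Pinsker and Cauchy--Schwarz, whp
\begin{equation}\label{eq:pinsker}
\frac n\ell\sum_\pi a_\pi\|p_\pi-q_\pi\|_1\le2\sqrt\eps\,n.
\end{equation}
For fixed $R$, whp $B_{R+2}(o)$ is a tree disjoint from $X$. Let $(e,f)$ be a turn at $o$, and let $\pi$ be an $H$-geodesic ending with $e$. Then $\pi$ cannot contain a vertex of this tree that lies ahead of $e$. It follows that
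\[
\frac{\phi_R(f)}{\lambda\phi(e)}\le q_\pi(f)\le\frac{\phi(f)}{\lambda\phi_R(e)}.
\]
Let $\Delta$ be the largest distance of these two bounds from $w(f)/(\nu w(e))$, over all turns at $o$. By (F1), \eqref{eq:tail} and \eqref{eq:abel}, $\Delta\to0$ in probability as $n\to\infty$, then $R\to\infty$, and then $\eps\downarrow0$. Moreover,
\[
\Big|x(e,f)-x(e)\frac{w(f)}{\nu w(e)}\Big|\le x(e)\Delta+\frac n\ell\sum_{\pi\text{ ending with }e}a_\pi|p_\pi(f)-q_\pi(f)|.
\]
The values $x(e)$ at $o$ are tight by \eqref{eq:sym}. By \eqref{eq:pinsker}, the last term, summed over the turns at $o$, has average at most $2\sqrt\eps$. The left side depends on neither $\eps$ nor $R$, so \eqref{eq:kernel} follows.
\end{proof}

In the stable phase we also need to know that the load of $G$ does not concentrate on $o(n)$ vertices.

\begin{lemma}\label{lem:UI}
Let $\E[D^2\log D]<\infty$. For every $\eps>0$ there is $M$ such that, for large $n$, with probability at least $1-\eps$,
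\[
\sum_v\min(L_G(v),Mn\ell)\ge(1-\eps)n^2\ell.
\]
\end{lemma}

\begin{proof}
Let $k_*=\lfloor\ell\rfloor+C_0$. By \eqref{eq:tight} and (F3), for large $C_0$ the pairs at distance at most $k_*$ generate a total load of at least $(1-\eps/2)n^2\ell$, with probability at least $1-\eps/2$.

Call position $i$ of a geodesic $(v_0,\dots,v_k)$ with $k\le k_*$ \emph{light} if $|B_r(v_i)|\le A\nu_n^r$ for both $r=i$ and $r=k_*-i$. Otherwise call it \emph{heavy}. Counting endpoints shows that light positions contribute at most $k_*A^2\nu_n^{k_*}\le Mn\ell$ to any one vertex, where $M=M(A,C_0)$. It thus suffices to show that the expected number of heavy positions, over all these geodesics, is at most $\eps_An^2\ell$, where $\eps_A\to0$ as $A\to\infty$.

Condition on the edges of a path $(v_0,\dots,v_k)$. If it is a geodesic, every vertex of $B_r(v_i)$ is reached from some $v_j$ by a path of length at most $r-|i-j|$ that otherwise avoids the geodesic. By (F3), the expected number of such paths is at most $C\nu_n^r\Theta_i$, where
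\[
\Theta_i=\sum_jd_{v_j}2^{-|i-j|}.
\]
So the conditional probability that the path is a geodesic with $i$ heavy is at most $\min(1,C\Theta_i/A)$.

The weight \eqref{eq:path} equals $2S\nu_n^{k-1}$ times a product probability measure. Under this measure,
\[
\PP\big(d_{v_j}>a(3/2)^{|i-j|}\text{ for some }j\big)\le\frac Cn\sum_vd_v^2\log d_v\,\ind\{d_v>a\}.
\]
Hence $\Theta_i$ is tight, uniformly in $i$, $k$ and $n$. Since $\sum_{k\le k_*}kS\nu_n^{k-1}=O(n^2\ell)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:load}]
Part (i) follows from \eqref{eq:flow} and Lemma~\ref{lem:entropy} with $X=\varnothing$.

For (ii), put $\rho(e)=x(e)/(w(e)w(\bar e))=\rho(\bar e)$. Apply \eqref{eq:kernel} to both $(e,f)$ and $(\bar f,\bar e)$. By \eqref{eq:sym} and $0<W<\infty$, we get $\rho(e)-\rho(f)=\oP(1)$ for every turn at $o$.

Give each vertex the value of $\rho$ on one of its edges, or zero if this is undefined. These values are tight, and they differ by $o(1)$ across all but $\oP(n)$ edges. Let $m_n$ be their median. Suppose that $\eta n$ vertices had value above $m_n+\eta$. By (F2), every level between $m_n$ and $m_n+\eta$ would be crossed by at least $\kappa\eta n$ edges. Integrating over the level would give
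\[
\sum_{uv}\min(|\rho(u)-\rho(v)|,\eta)\ge\kappa\eta^2n,
\]
whereas this sum is $\oP(n)$. The same argument applies below the median. Thus $\rho(e)=m_n+\oP(1)$ for the edges at $o$.

Substituting into \eqref{eq:kernel} and \eqref{eq:flow}, and setting $c_H=\mu m_n$, we obtain
\begin{equation}\label{eq:shape}
\frac{L_H(o)}{n\ell}=c_H\Phi(o)+\oP(1),\qquad \Phi(v):=\frac1{\mu\nu}\sum_{f\ne f'\text{ leaving }v}w(f)w(f').
\end{equation}
The function $\Phi$ depends only on $G$. Its empirical law converges in probability to the law of $\Phi_\infty$, which is positive and has mean one.

By \eqref{eq:sym} and \eqref{eq:flow}, the average of $\min(c_H\Phi(v),M)$ over $v$ is at most $1+\oP(1)$ for every $M$. Hence $c_H\le1+\oP(1)$. For $H=G$, Lemma~\ref{lem:UI} gives the reverse inequality, so $c_G=1+\oP(1)$. Both claims now follow from \eqref{eq:shape}.
\end{proof}

\section{Proof of the phase transition}\label{sec:main}

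\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:load}(ii), if $|X_r|=\oP(n)$, then whp $o$ is not overloaded in $G-X_r$. Part (i) follows by induction.

For (ii), let $G^K$ be the subgraph induced by the vertices of degree at most $K$. Given its degrees, $G^K$ is a configuration model. Its growth parameter $\tilde\nu$, defined like $\nu_n$, converges to
\[
\nu^K=\E[D(D-1);D\le K]/\mu,
\]
which exceeds one for large $K$. Its local limit is the tree of (F1) with the vertices of degree above $K$ deleted. Since $D\ge3$, the root is retained and has two infinite branches with probability tending to one as $K\to\infty$. Generation sizes in an infinite branch tend to infinity, so Lemma~\ref{lem:grow} applies to these branches. Below, $\eps_K$ denotes positive quantities that tend to zero as $K\to\infty$.

\emph{Capacities are small.} We claim that
\begin{equation}\label{eq:small}
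L_G(o)=\oP(n\log n).
\end{equation}
For $\nu<\infty$ this is Proposition~\ref{prop:load}(i). For $\nu=\infty$, the argument leading to \eqref{eq:tight} shows that two uniform vertices are within distance $\log n/\log\tilde\nu+O(1)$ in $G^K$ with probability at least $1-\eps_K$. Since $\nu^K\to\infty$, typical distances in $G$ are $\oP(\log n)$. By (F2) the same holds for the mean distance. The total load is then $\oP(n^2\log n)$, which gives \eqref{eq:small}.

\emph{Loads after the attack are large.} Fix a large $K$, and let $k=\lfloor\log n/\log\tilde\nu\rfloor-C_0$. Grow two branches from $o$ in $G^K$. Join a vertex at depth $i\in[0.4k,0.6k]$ in one branch to a vertex at depth $k-i$ in the other. By Lemma~\ref{lem:grow}, with probability at least $1-\eps_K$ this gives at least $c_Kk\tilde\nu^k$ paths of length $k$ through $o$. Here $c_K>0$ does not depend on $C_0$.

If a path $(v_0,\dots,v_k)$ is not the unique geodesic between its ends, then some $v_i$ and $v_j$ are joined outside the path in at most $|i-j|$ steps. By (F3), given the path, this has probability at most
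\[
\frac{C_K}n\sum_{i<j}\tilde\nu^{\,j-i}\le C_K\tilde\nu^{-C_0}.
\]
The expected number of such paths through $o$ is therefore at most $C_Kk\tilde\nu^{\,k-C_0}$. Choosing $C_0$ large and applying Markov's inequality, we find $\eta_K>0$ with
\[
\liminf_{n\to\infty}\PP\big(o\in G^K,\ L_{G^K}(o)\ge\eta_Kn\log n\big)\ge1-\eps_K.
\]
By \eqref{eq:small}, $o$ is overloaded in $G^K$ with probability at least $1-\eps_K-o(1)$. Letting $K=K_n\to\infty$ slowly enough completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We give each vertex the weight $\log d_v$ and compare the weighted capacity with the weighted load.

\emph{Capacity.} Fix $a\in(\tau-2,1)$ and $\zeta\in(1/2,1/(\tau-1))$, and let $V_u=\{v:d_v\ge u\}$. By Chernoff's bound, whp $\vol V_u\ge cnu^{2-\tau}$ for all $1\le u\le n^\zeta$. A vertex of degree $u$ therefore lies in, or has a neighbour in, $V_{\min(u^{1/a},n^\zeta)}$, except with probability at most $\exp(-cu^{1-(\tau-2)/a})$. For a large constant $A$, whp this holds for all vertices of degree at least $\log^An$. Two given vertices of $V_{n^\zeta}$ are non-adjacent with probability at most $\exp(-cn^{2\zeta-1})$, so whp this set is a clique.

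It follows that, for $A\log\log n\le y\le\log n$, any two vertices of $V_{e^y}$ are within distance $C(1+\log(y^{-1}\log n))$. The same bound holds for the number of vertices of $V_{e^y}$ on a geodesic. Under our assumptions, the diameter of $G$ is whp $O(\log\log n)$ \cite{HHZ}. Hence every geodesic $\gamma$ of $G$ satisfies
\[
\sum_{v\in\gamma,\ d_v\le n^\beta}\log d_v\le\int_0^{\beta\log n}|\gamma\cap V_{e^y}|\,dy\le C\beta\log(1/\beta)\log n+O\big((\log\log n)^2\big).
\]
Summing over all pairs gives
\begin{equation}\label{eq:cap}
\sum_{v:\,d_v\le n^\beta}L_G(v)\log d_v\le C\beta\log(1/\beta)\,n^2\log n.
\end{equation}

\emph{Load.} Let $\mathcal C$ be a component of $H=G-X$ with $m$ vertices. We may assume that $m\ge n^{0.9}$. For fixed $s$, the weights $\prod_{v\in\pi}d_v^{-1}$ of the nontrivial paths $\pi$ from $s$ sum to at most one. To see this, let a walk leave $s$ by a uniform half-edge, and at each later vertex $v$ let it choose uniformly between stopping and its $d_v-1$ onward half-edges.

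A geodesic from $s$ to a uniform other vertex of $\mathcal C$ has entropy at least $\log(m-1)$. By Gibbs' inequality, the mean of $\sum_v\log d_v$ along it is at least $\log(m-1)$. Removing the two endpoints and summing over $s$, we get
\[
\sum_{v\in\mathcal C}L_H(v)\log d_v\ge m(m-1)\big(\log(m-1)-2\beta\log n\big)\ge\tfrac14m^2\log n.
\]
Since $L_H\le(1+\alpha)L_G$ on $\mathcal C$, comparison with \eqref{eq:cap} proves the theorem.
\end{proof}

\section{Proof of the single vertex theorem}\label{sec:single}

We start with the regular case, where $b=d-1$ and $\ell=\log_bn$. The configuration model is simple with probability bounded away from zero, so its whp statements hold for the uniform simple graph. We also use that whp every ball of radius $\lfloor\ell/5\rfloor$ contains at most one cycle \cite{LS}.

\begin{lemma}\label{lem:reg}
In the random $d$-regular graph, whp $L_G(v)\ge cn\ell$ for every vertex $v$.
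\end{lemma}

\begin{proof}
Let $r=\lfloor\ell/20\rfloor$. Fix $s$ and $v$, and explore breadth first from $s$. After pairing all half-edges at depths below $j$, consider the vertices at depth $j$ all of whose geodesics from $s$ pass through $v$. Let $N_j$ be their number of free half-edges.

Pair these $N_j$ half-edges first. For $j\le\ell-C_0$, each hits a visited vertex with conditional probability at most $Cb^j/n$. Then pair the other $O(b^j)$ half-edges at depth $j$. Each hits one of the vertices just found with conditional probability at most $CN_j/n$. By Chernoff's bound, whp
\[
N_{j+1}\ge bN_j(1-Cb^j/n)-C\log^2n
\]
for all $s$, $v$ and $j\le\ell-C_0$. For large $C_0$, it follows that whenever $N_{2r}\ge b^r$, there are at least $cnb^{-2r}N_{2r}$ targets $t$ such that all geodesics from $s$ to $t$ pass through $v$.

The ball $B_{3r}(v)$ contains at most one cycle and $d\ge3$. Hence one branch at $v$ is a full $b$-ary tree, attached to the rest of the ball only through $v$. A single cycle removes at most two subtrees from the breadth-first tree of $v$, both rooted at depth at least two. So, for $1\le i\le r$, at least $b^i/2$ vertices $s$ outside this branch are at distance $i$ from $v$. Each of them has $N_{2r}\ge b^{2r-i}$. Summing over $s$ and $i$ gives $L_G(v)\ge cnr$.
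\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(i)]
Let $H=G-o$. A uniform $G$-geodesic conditioned to avoid $o$ is a uniform $H$-geodesic. Therefore
\begin{equation}\label{eq:excess}
L_H(v)-L_G(v)\le\sum_{(s,t)}\frac{\sigma^G_{st}(o)}{\sigma^G_{st}}\cdot\frac{\sigma^H_{st}(v)}{\sigma^H_{st}}.
\end{equation}
By Lemma~\ref{lem:reg}, it suffices to show that the maximum of the right side over $v$ is $\oP(n\ell)$.

Fix $\eta\in(0,1/10)$ and put $\ell_+=\ell+\sqrt\ell$. By (F3) and \eqref{eq:tight}, all but $\oP(n^2)$ pairs are at distance at least $(1-\eta)\ell$ and are joined by two internally disjoint paths of length at most $\ell_+$. Discard all other pairs from \eqref{eq:excess}. Discard also the $G$-geodesics on which $o$ is within $\eta\ell$ of an endpoint. The vertex $o$ is uniform and the diameter is $O(\ell)$. By Markov's inequality, with probability at least $1-\sqrt\eta-o(1)$, the discarded part is thus at most $3\sqrt\eta\,n\ell$ for all $v$.

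Let $\mathcal W$ be the set of non-backtracking walks through $o$ whose two arms have length at least $\eta\ell$ and whose total length lies in $[(1-\eta)\ell,\ell_+]$. Its size is deterministic and equal to $n^{1+o(1)}$. The remaining part of \eqref{eq:excess} is at most the number $U_v$ of paths in $\mathcal W$ whose ends are joined in $H$ by a path of length at most $\ell_+$ through $v$. Hence $\max_vU_v^2$ is at most the number of pairs of walks in $\mathcal W$ whose four ends lie in a tree $T\subseteq H$ with at most $2\ell_+$ edges.

Expose two independent uniform walks from $\mathcal W$. Except with probability $O(n^{-\eta/2})$, their union is a tree $\mathcal A$ whose four arms have separated by depth $\eta\ell/2$. We may take $T$ minimal, so that its leaves are among the four ends. Suppose that $T$ has $m$ edges, and that the graph $T\cap\mathcal A$ has $a$ edges and $\chi+1$ components. Then $T$ has $m-a$ new edges and $m-a-\chi$ new vertices.

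Both trees have at most four leaves, so there are $\ell^{O(\chi+1)}$ choices for the shape of $T$ and its intersection with $\mathcal A$. Each new vertex of degree two in $T$ offers at most $ndb$ choices, and each new edge is present with probability $1/(dn-O(\ell))$. The expected number of such trees is therefore at most
\[
\ell^{O(\chi+1)}\,b^{2\ell_+-a}\,n^{-\chi}.
\]
We distinguish three cases.
\begin{itemize}
\item The terms with $\chi\ge3$ sum to at most $n^{-1+o(1)}$.
\item If $\chi=2$, two ends are joined within $T\cap\mathcal A$. Then $a\ge\eta\ell$, and the bound is $n^{-\eta+o(1)}$.
\item The two ends of one walk are separated in $\mathcal A-o$, so $\chi\ge1$. If $\chi=1$, each component contains one end of each walk. Then $a\ge(2-4\eta)\ell$, and the bound is $n^{4\eta-1+o(1)}$.
\end{itemize}
Thus $\E\max_vU_v^2\le n^{2-\eta/2+o(1)}$, and so $\max_vU_v=\oP(n)$. Letting $\eta\downarrow0$ completes the proof.
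\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(ii)]
Let $h_1,h_2,\dots$ be the vertices in decreasing order of degree. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$. By \cite{LWZ}, $(d_{h_j}/S)_{j\ge1}$ converges in distribution to the probability vector
\[
P_j=\Gamma_j^{-1/(\tau-1)}\Big/\sum_i\Gamma_i^{-1/(\tau-1)}.
\]
We couple the degrees so that this convergence is almost sure, and we condition on $P=(P_j)$.

The following description of the graph goes back to \cite{EHHZ}. Any fixed number of hubs $h_j$ are whp pairwise adjacent, since $d_{h_i}d_{h_j}/S\to\infty$. Finitely many uniform vertices have asymptotically independent degrees with the law of $D$, and their half-edges choose hubs asymptotically independently with law $P$.

Let $A$ and $B$ be the sets of indices chosen in this way by two vertices. Their distance is two if $A\cap B\ne\varnothing$, and three otherwise. The proportion of their geodesics through $h_j$ is
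\[
g_j(A,B)=\begin{cases}\ind\{j\in A\cap B\}/|A\cap B|,&A\cap B\ne\varnothing,\\[2pt] \ind\{j\in A\}/|A|+\ind\{j\in B\}/|B|,&A\cap B=\varnothing.\end{cases}
\]
Set $g_j=0$ if either set is empty. Computing first and second moments with two independent pairs of vertices shows that, for $j\ge2$, in probability,
\[
\frac{L_G(h_j)}{n^2}\to\Lambda_j:=\E g_j(A,B),\qquad \frac{L_{G-h_1}(h_j)}{n^2}\to\Lambda_j':=\E g_j(A\setminus\{1\},B\setminus\{1\}).
\]

We claim that $\Lambda'_j>\Lambda_j$. Write $p=P_1$, and let $u=\E[Dp(1-p)^{D-1}]>0$ be the probability that a vertex chooses the index $1$ exactly once.

Deleting the index $1$ can decrease $g_j$ only if one of the two sets equals $\{1\}$, while the other contains $j$ but not $1$. The expected loss is therefore at most
\[
2\,\E[p^D]\cdot P_j\E[D(1-p)^{D-1}]=2P_ju\,\E[p^{D-1}].
\]
For the gain, consider the event that the first vertex chooses $j$ once and $1$ otherwise, while the second vertex chooses $1$ exactly once. On this event $g_j$ increases from at most $1/2$ to $1$. Since $D\ge3$, the event is disjoint from the one with the two vertices exchanged. The expected gain is therefore at least
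\[
P_j\E[Dp^{D-1}]\,u\ge3P_ju\,\E[p^{D-1}].
\]
This proves the claim.

Now remove the conditioning. After $h_1,\dots,h_J$ are deleted, the proportion of non-isolated vertices converges to $1-\E[(P_1+\dots+P_J)^D\mid P]$. Choose $J$ so that this is below $\eps$ with probability at least $1-\eps/2$. Then choose $\alpha_0>0$ so that, with probability at least $1-\eps/2$, we have $\Lambda_j'>(1+\alpha_0)\Lambda_j$ for all $2\le j\le J$. On the intersection of these events, whp $X_1$ contains $h_1,\dots,h_J$, and the theorem follows.
\end{proof}

\end{document}
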